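\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{exam}{Example}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\hP{\widehat\Psi}
\def\1{\mathbf{1}}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf Grey's criterion for superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a superprocess with a spatially dependent branching mechanism dies out in finite time. From the motion and the mechanism we build a function $\hP$ of one variable. Grey's condition $\int^\infty dz/\hP(z)<\infty$ gives finite time extinction for every motion. For a large class of jump motions it is also necessary, whatever the mechanism. It is not necessary for super-Brownian motion. There we give an exact integral test on the line and, in every dimension, a necessary condition and a sufficient condition that differ only in a constant. As an application, we prove that super-Brownian motion dies at a single point if $\hP$ satisfies Sheu's condition, and that otherwise Tribe's theorem on the extinction point can fail.
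\end{abstract}

\section{Introduction}

Let $X$ be a superprocess with spatial motion $\xi$, branching mechanism $\Psi(x,z)$ and extinction time $H$. We ask when $H$ is finite, and where the population is just before time $H$. If $\Psi$ does not depend on $x$ and $\xi$ is conservative, Grey \cite{Grey} showed that the total mass can reach zero if and only if $\int^\infty dz/\Psi(z)<\infty$. For binary branching, Tribe \cite{Tribe} showed that $X_t/\|X_t\|$ tends to a point mass as $t\uparrow H$. For spatially dependent mechanisms, Delmas and H\'enard \cite{DH} and Ren, Song and Zhang \cite{RSZ} described $X$ given $H=h$ by a Williams decomposition. In \cite{RSZ} Tribe's theorem is deduced from it under further hypotheses, one of which concerns the conditioned spine. Finite time extinction itself is an assumption there. It is verified by bounding $\Psi(x,\cdot)$ from below by a single mechanism that satisfies Grey's condition.

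Such a bound ignores the motion, and it is not available when the branching degenerates somewhere. Dawson, Fleischmann and Mueller \cite{DFM} proved finite time extinction for three models of this kind by separating good and bad ancestral paths. Engl\"ander and Pinsky \cite{EP} related extinction and support properties to a semilinear equation, and Zhang and Zhou \cite{ZZ} recently obtained support estimates from local pointwise lower bounds on $\Psi$. A necessary and sufficient condition is known for finitely many types: Chaumont and Marolleau \cite{CM} showed, under nondegeneracy assumptions, that each type must satisfy Grey's condition. On a continuous state space the motion averages over the types, so this is no longer the right test, and we know of no earlier replacement.

This paper provides one. Suppose for the moment that the branching is critical. Kill $\xi$ at rate $\Psi(x,z)/z$, and let $T(z)$ be the time after which its survival probability is at most $1/z$ from every starting point. We call
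$$\hP(z)=\frac{z\log z}{T(z)}$$
the effective branching mechanism. It equals $\Psi$ in Grey's setting. For every motion, Grey's condition for $\hP$ implies finite time extinction (Theorem \ref{t:suff}). For a large class of jump motions, such as stable processes in bounded open sets, the process never dies if the condition fails (Theorem \ref{t:nec}). No regularity or lower bound is imposed on $\Psi$. The same dichotomy holds for diffusions in bounded domains if $\Psi=o(z\log^2z)$.

For super-Brownian motion with faster branching the dichotomy is false, because regions of strong branching act as walls. We replace it by a two-sided criterion, valid for all mechanisms and dimensions (Theorem \ref{t:chain}), and by an exact test on the line (Theorem \ref{t:line}). As an application, we show that super-Brownian motion dies at a single point if $\hP$ satisfies Sheu's condition \cite{Sheu} (Theorem \ref{t:point}). We also give super-Brownian motions that die in finite time and have no extinction point (Theorem \ref{t:nopoint}).

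The idea of lowering a solution level by level with the help of Schr\"odinger operators is due to Kondratiev and V\'eron \cite{KV} and Belaud, Helffer and V\'eron \cite{BHV}, who treated sublinear absorption. Dini conditions for degenerate superlinear absorption appear in Shishkov and V\'eron \cite{SV}. Our proof of Theorem \ref{t:suff} is a probabilistic relative of these arguments. Most of our work goes into the converses.

\section{Preliminary}

\subsection{Superprocesses and assumptions}

Let $\xi=\{\xi_t,\Pi_x\}$ be a Hunt process with semigroup $P_t$ on a locally compact separable metric space $E$. All functions are Borel and vanish at the cemetery point. We write $\|f\|$ for the supremum norm, $\langle f,\mu\rangle=\int f\,d\mu$ and $\|\mu\|=\langle1,\mu\rangle$. As in \cite{RSZ}, we take
\begin{equation}\label{e:psi}
\Psi(x,z)=-\alpha(x)z+b(x)z^2+\int_0^\infty(e^{-zy}-1+zy)\,n(x,dy),
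\end{equation}
where $b\ge0$, $n$ is a kernel, and $|\alpha(x)|+b(x)+\int(y\wedge y^2)n(x,dy)\le K$ for a constant $K>0$. Let $\{X_t,\mathcal G_t,\P_\mu\}$ be the Hunt realization of the superprocess \cite[Theorem 5.12]{Li}. For bounded $f\ge0$ and a finite measure $\mu$ we have $\P_\mu e^{-\langle f,X_t\rangle}=e^{-\langle V_tf,\mu\rangle}$, where
\begin{equation}\label{e:V}
V_tf=P_tf-\int_0^tP_{t-s}\Psi(\cdot,V_sf)\,ds .
\end{equation}
The operators $V_t$ form an order preserving semigroup. Put $H=\inf\{t:X_t=0\}$ and $v_t=\lim_{z\to\infty}V_tz$, so that $\P_\mu(H\le t)=e^{-\langle v_t,\mu\rangle}$. The extinction hypothesis of \cite{RSZ}, which we want to decide, is the following.

\begin{itemize}
\item[{\bf(H1)}] $\|v_t\|<\infty$ for all $t>0$, and $\lim_{t\to\infty}v_t(x)=0$ for all $x$.
\end{itemize}

Our exact form of Grey's theorem holds under either of the next two assumptions. In both, $f\ge0$ is an arbitrary bounded function.

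\begin{itemize}
\item[{\bf(A1)}] There are a measurable semigroup $Q_t$ of sub-Markov kernels, a bounded kernel $J$, a finite measure $m$, an integer $N\ge1$ and constants $C,\kappa\ge0$ such that
\begin{align}
&P_tf=Q_tf+\int_0^tQ_sJP_{t-s}f\,ds, &&t>0,\label{e:J1}\\
&JQ_{s_1}J\cdots Q_{s_{N-1}}Jf\ge\langle f,m\rangle, &&s_i\in[0,1],\label{e:J2}\\
&P_tf\le Ct^{-\kappa}\langle f,m\rangle, &&0<t\le1.\label{e:J3}
\end{align}
\item[{\bf(A2)}] We have $\sup_x\Psi(x,z)=o(z\log^2z)$ as $z\to\infty$, and there are a finite measure $m$, a bounded function $h\ge0$ and $C>0$ such that
$$e^{-C/t}h\,\langle f,m\rangle\le P_tf\le e^{C/t}h\,\langle f,m\rangle,\qquad 0<t\le1 .$$
\end{itemize}

In {\bf(A1)}, $J$ describes some of the jumps of $\xi$ and $Q_t$ the motion between them. Condition \eqref{e:J2} says that $N$ such jumps can lead anywhere. Note that {\bf(A1)} does not involve $\Psi$. Examples are given in Section \ref{s:ex}.

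\subsection{The effective branching mechanism}

Put $\phi_z(x)=\Psi(x,z)/z+\alpha(x)$ for $z>0$, and $\phi_0=0$. Then $\phi_z$ is nondecreasing in $z$, and $0\le\phi_z\le Kz$ for $z\ge1$. Define
$$e_z(t)=\exp\Big\{-\int_0^t\phi_z(\xi_s)\,ds\Big\},\qquad P^z_tf(x)=\Pi_x[e_z(t)f(\xi_t)],$$
and, for $z>1$,
$$T(z)=\inf\{t>0:\|P^z_t1\|\le1/z\}\in(0,\infty],\qquad \hP(z)=\frac{z\log z}{T(z)} .$$
We consider the conditions of Grey and Sheu for $\hP$:
\begin{align}
&\int^\infty\frac{dz}{\hP(z)}<\infty,\label{e:grey}\\
&\int^\infty\frac{dz}{\sqrt{z\hP(z)}}<\infty .\label{e:sheu}
\end{align}
If $\xi$ is conservative, $\alpha=0$ and $\Psi$ does not depend on $x$, then $\hP=\Psi$, and these are equivalent to the conditions in \cite{Grey} and \cite{Sheu}. Throughout the paper
$$z_k=2^{2^k},\qquad\mbox{so that } z_{k+1}=z_k^2 .$$

\begin{lemma}\label{l:T}
(1) Let $j\ge1$ be an integer. Then $\|P^z_t1\|\le z^{-j}$ for $t>jT(z)$, and $\|P^z_t1\|>z^{-1/j}$ for $t<T(z)/j$.

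(2) Condition \eqref{e:grey} is equivalent to $\sum_k(T(z_k)\wedge1)<\infty$. Condition \eqref{e:sheu} is equivalent to $\sum_k(\sqrt{2^kT(z_k)}\wedge1)<\infty$, and so implies \eqref{e:grey}.
\end{lemma}
\textbf{Proof:} The function $t\mapsto\|P^z_t1\|$ is nonincreasing and submultiplicative, which gives (1). It is also nonincreasing in $z$, so $T(y)\le2T(z)$ for $z\le y\le z^2$. Hence $T(z_{k+1})/2\le T\le2T(z_k)$ on $[z_k,z_{k+1}]$. This interval has mass $\log2$ under $dz/(z\log z)$, and (2) follows. \hfill$\Box$

\smallskip

We will use the usual comparison principle. For any measurable sub-Markov semigroup $Q_t$, a bounded solution of
$$D_t=Q_tD_0+\int_0^tQ_{t-s}(g_s-c_sD_s)\,ds$$
with $c,g$ bounded and $g,D_0\ge0$ is nonnegative. To see this, replace $Q_t$ by $e^{-\|c\|t}Q_t$ and $-c$ by $\|c\|-c$, and iterate. Since $\Psi$ is locally Lipschitz in $z$, uniformly in $x$, this applies to the difference of a supersolution and a subsolution.

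\begin{lemma}\label{l:V}
(1) Let $\widetilde V_t$ be the semigroup obtained by replacing $\alpha$ by $0$. Then $e^{-Kt}\widetilde V_tf\le V_tf\le e^{Kt}\widetilde V_tf$.

(2) Suppose $\alpha=0$. Then $V_tf\le P_tf$, and $V_tz$ is nonincreasing in $t$. For $z\ge0$ and any stopping time $\sigma\le t$,
\begin{align}
V_tf&\ge P^z_t(f\wedge z),\label{e:low}\\
V_tf(x)&\le z+\Pi_x[e_z(\sigma)V_{t-\sigma}f(\xi_\sigma)].\label{e:up}
\end{align}
\end{lemma}
\textbf{Proof:} By the monotonicity of $\phi_z$, the function $e^{Kt}\widetilde V_tf$ is a supersolution of \eqref{e:V} and $e^{-Kt}\widetilde V_tf$ is a subsolution. This proves (1).

If $\alpha=0$, then $\Psi\ge0$, so $V_tf\le P_tf$ and $V_{t+s}z=V_tV_sz\le V_tz$. Put $u_t=V_tf$. The Feynman--Kac formula and the strong Markov property give
$$u_t(x)=\Pi_x[e_z(\sigma)u_{t-\sigma}(\xi_\sigma)]+\Pi_x\int_0^\sigma e_z(s)\big[(\phi_z-\phi_{u_{t-s}})u_{t-s}\big](\xi_s)\,ds .$$
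The last bracket is nonnegative if $f\le z$, which gives \eqref{e:low}. It is always at most $z\phi_z$, and $\int_0^\sigma e_z(s)\phi_z(\xi_s)ds\le1$. This gives \eqref{e:up}. \hfill$\Box$

\section{Main results}

Our first result holds for every motion and every mechanism.

\begin{thrm}\label{t:suff}
(1) If \eqref{e:grey} holds, then $\|v_t\|<\infty$ for all $t>0$, and
$$\{H<\infty\}=\{\liminf_{t\to\infty}\|X_t\|<\infty\}\qquad\P_\mu\mbox{-a.s.}$$
If also $\alpha\le0$, then {\bf(H1)} holds.

(2) If $\|v_t\|<\infty$ for all $t>0$, then $\hP(z)/(z\log z)\to\infty$ as $z\to\infty$.
\end{thrm}

The next theorem is the spatial form of Grey's dichotomy.

\begin{thrm}\label{t:nec}
Assume {\bf(A1)} or {\bf(A2)}. If \eqref{e:grey} fails, then $\P_\mu(H<\infty)=0$ for every $\mu\ne0$. Hence $X$ can die out in finite time if and only if \eqref{e:grey} holds. When $\alpha\le0$, this is also equivalent to {\bf(H1)}.
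\end{thrm}

\begin{cor}\label{c:spec}
Suppose that $P_t$ is symmetric with respect to a finite measure $m$ and satisfies \eqref{e:J3}. Let $L$ be its generator and $\lambda(z)$ the bottom of the spectrum of $-L+\phi_z$ in $L^2(m)$. Then \eqref{e:grey} is equivalent to
$$\int^\infty\frac{dz}{z\lambda(z)}<\infty .$$
\end{cor}
\textbf{Proof:} By symmetry, $\|P^z_t1\|$ is at least the $L^2$ operator norm $e^{-\lambda(z)t}$. By \eqref{e:J3},
$$\|P^z_{t+1/z}1\|\le Cz^\kappa\langle P^z_t1,m\rangle\le C\|m\|z^\kappa e^{-\lambda(z)t}.$$
Thus for large $z$,
\begin{equation}\label{e:spec}
\frac{\log z}{\lambda(z)}\le T(z)\le\frac1z+\frac{(\kappa+2)\log z}{\lambda(z)},
\end{equation}
and the claim follows. \hfill$\Box$

\smallskip

In the rest of this section $\xi$ is a standard Brownian motion in $\R^d$. Now \eqref{e:grey} is not necessary, see Example \ref{x:walls}. The series $\sum_kT(z_k)$ lets the population use a different refuge at each level $z_k$, whereas a diffusion must be able to travel from one refuge to the next.

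Let $p^z_t(x,y)$ be the continuous symmetric density of $P^z_t$ (see \cite[Chapter 3]{CZ}). For $A>0$, an \emph{$A$-chain starting at level $k$} consists of points $x_k,\dots,x_{N+1}$ and times $t_k,\dots,t_N$, for some $N\ge k$, such that
$$t_j\ge z_j^{-A}\quad\mbox{and}\quad p^{z_j}_{t_j}(x_j,x_{j+1})\ge z_j^{-A},\qquad k\le j\le N .$$
Its \emph{duration} is $\sum_jt_j$. Let $\Gamma_k(A)$ be the supremum of these durations, with $\sup\emptyset=0$, and put $\Gamma(A)=\limsup_{k\to\infty}\Gamma_k(A)$.

\begin{thrm}\label{t:chain}
For every mechanism \eqref{e:psi} and every $d\ge1$,
$$\frac14\,\Gamma\Big(\frac1{50d^2}\Big)\le\inf\{t>0:\|v_t\|<\infty\}\le\Gamma(2d+2).$$
In particular, when $\alpha\le0$, the condition $\Gamma(2d+2)=0$ is sufficient for {\bf(H1)} and the condition $\Gamma(1/(50d^2))=0$ is necessary.
\end{thrm}

On the line there is an exact and explicit answer.

\begin{thrm}\label{t:line}
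Let $d=1$ and $\Psi(x,z)=\rho(x)z^{1+\beta}$, where $0<\beta\le1$ and $\rho\ge0$ is bounded, with $\int_{-\infty}^0\rho=\int_0^\infty\rho=\infty$. Let $\ell(x,s)$ be the length of the interval $I(x,s)=\{y:|\int_x^y\rho|<s\}$. If
\begin{equation}\label{e:dini}
x\mapsto\int_0^1\ell(x,s)^2\,\frac{ds}s\quad\mbox{is locally bounded},
\end{equation}
then $\P_\mu(H<\infty)=1$ for every compactly supported $\mu$. Otherwise $\P_\mu(H<\infty)<1$ for every $\mu\ne0$.
\end{thrm}

\begin{remark}\rm
We do not obtain an exact criterion for every motion. In particular, we do not claim that the two constants in Theorem \ref{t:chain} can be made equal. Catalysts that are singular measures, such as the stable catalyst of \cite{DFM}, lie outside the class \eqref{e:psi}.
\end{remark}

We now turn to the place of extinction.

\begin{thrm}\label{t:point}
Suppose that $\alpha\le0$ and \eqref{e:sheu} holds, and let $\mu\neq0$. Then $\P_\mu$-a.s., $H<\infty$ and there is a point $Z\in\R^d$ such that
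$$\lim_{t\uparrow H}\ \sup\{|y-Z|:y\in{\rm supp}\,X_t\}=0 .$$
In particular, $X_t/\|X_t\|\to\delta_Z$ as $t\uparrow H$.
\end{thrm}

Unlike \cite[Theorem 3.7]{RSZ}, this requires neither differentiability of $v$ nor a hypothesis on the spine. The next result shows that \eqref{e:sheu} cannot be replaced by \eqref{e:grey}.

\begin{thrm}\label{t:nopoint}
Let $\Psi(x,z)=\rho(x)\psi(z)$, where $\rho$ is bounded and continuous, $\rho_*=\inf\rho>0$, and $\psi$ is a critical mechanism with $\psi(z)\sim z\log^pz$ as $z\to\infty$, for some $p\in(1,2)$. Then {\bf(H1)} holds. For $\mu\ne0$, $\P_\mu$-a.s.\ on the event that $X_t/\|X_t\|$ converges weakly as $t\uparrow H$, the limit is carried by $\{\rho=\rho_*\}$. Thus, if $\rho$ does not attain its infimum, almost surely there is no limit.
\end{thrm}

Such a $\psi$ is given by $n(dy)=py^{-2}\log^{p-1}(1/y)\1_{\{y<1\}}dy$. Since $\hP\ge\rho_*\psi$, Theorem \ref{t:point} applies when $p>2$, so the exponent $2$ is sharp.

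\section{Proofs of Main Results}

\subsection{Grey's criterion}

By Lemma \ref{l:V}(1), whether $v_t$ is bounded, or infinite at a given point, does not depend on $\alpha$. In proving such statements we take $\alpha=0$.

\smallskip
\noindent\textbf{Proof of Theorem \ref{t:suff}:} (1) For $t>2T(z_j)$, \eqref{e:up} with $\sigma=t$ and Lemma \ref{l:T} give
$$V_t(2z_{j+1})\le z_j+2z_j^2\|P^{z_j}_t1\|\le z_j+2\le2z_j .$$
By the semigroup property, $v_t\le2z_k$ for $t>2\sum_{j\ge k}T(z_j)$. Under \eqref{e:grey} this sum tends to $0$ as $k\to\infty$, so $v_t$ is bounded for all $t>0$.

For general $\alpha$, we have $\P_\mu(H<\infty\,|\,\mathcal G_t)\ge\exp\{-\|v_1\|\,\|X_t\|\}$. The identity of events now follows from L\'evy's zero-one law. If $\alpha\le0$, then $\P_\mu\|X_t\|\le\|\mu\|$. By Fatou's lemma $H<\infty$ a.s., that is, $v_t\to0$.

(2) By \eqref{e:low}, $z\|P^z_t1\|\le\|v_t\|$. Hence $\|P^z_{2t}1\|\le\|v_t\|^2z^{-2}\le1/z$ for large $z$. As $t>0$ is arbitrary, $T(z)\to0$. \hfill$\Box$

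\smallskip

The converse rests on a Harnack type inequality. If the solution stays high somewhere, then it is still high everywhere, at the cost of a fixed power of the level.

\begin{lemma}\label{l:harnack}
Assume $\alpha=0$ and either {\bf(A1)} or {\bf(A2)}. There are $\epsilon=2^{-n}$, with $n\ge1$ an integer, and $M>0$ such that the following holds for all large $z$, with $\tau=M/\log z$:
$$t\ge2\tau\ \mbox{ and }\ \|P^z_t1\|\ge z^{-\epsilon}\quad\Longrightarrow\quad V_{t-\tau}z\ge z^\epsilon P_\tau1 .$$
\end{lemma}
\textbf{Proof:} Put $s=t-\tau\ge\tau$, $g=P^z_s1$ and $u_r=V_rz$. Then $\|P_\tau g\|\ge\|P^z_t1\|\ge z^{-\epsilon}$.

Assume {\bf(A2)} first. There is $C'>0$ with $P_\tau g\ge e^{-C'/\tau}\|P_\tau g\|P_\tau1$ whenever $\tau\le1$. Take $M=4C'$ and $\epsilon=1/4$. For large $z$ we have $\tau\|\phi_z\|\le\frac14\log z$, so
$$u_s\ge u_t\ge zP^z_\tau g\ge z^{3/4}P_\tau g\ge z^{1/2}\|P_\tau g\|P_\tau1\ge z^{1/4}P_\tau1 .$$

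Now assume {\bf(A1)}, and take $M=1$ and $\epsilon=2^{-N-2}$. By \eqref{e:J3}, $\langle g,m\rangle\ge z^{-2\epsilon}$ for large $z$. Let $\Lambda\ge1$ be a bound for $J1$, and put
$$c=\Lambda^{-1}e^{-K\Lambda},\qquad A_\delta=\frac1\delta\int_0^\delta Q_r\,dr .$$
We claim that, if $0\le f\le1$, $y\ge1$ and $\delta=y^{-1/2}\le s$, then
\begin{equation}\label{e:hop}
u_s\ge yf\quad\Longrightarrow\quad u_s\ge\sqrt y\;cA_\delta Jf .
\end{equation}
Indeed, by \eqref{e:V} and \eqref{e:J1}, $\bar u_r=u_{s-\delta+r}$ satisfies
$$\bar u_r=Q_r\bar u_0+\int_0^rQ_{r-q}\big[J\bar u_q-\Psi(\cdot,\bar u_q)\big]dq .$$
Since $u$ is nonincreasing in time, $J\bar u_q\ge yJf$ for $q\le\delta$. Put $\eta=K\Lambda\sqrt y$ and $w_r=y\int_0^re^{-\eta q}Q_qJf\,dq$, so that
$$w_r=\int_0^rQ_{r-q}[yJf-\eta w_q]\,dq .$$
For $r\le\delta$ we have $w_r\le\Lambda\sqrt y$, and hence $\Psi(\cdot,w_r)\le\eta w_r$. By comparison, $u_s\ge w_\delta\ge e^{-K\Lambda}\sqrt yA_\delta Jf$. This proves \eqref{e:hop}.

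Since $cA_\delta Jf\le1$, we can apply \eqref{e:hop} $N$ times, starting from $u_s\ge zg$. The successive values of $\delta$ are $\delta_i=z^{-2^{-i}}$, which are at most $\tau$ for large $z$. By \eqref{e:J2},
$$u_s\ge z^{2^{-N}}c^NA_{\delta_N}J\cdots A_{\delta_1}Jg\ge z^{4\epsilon}c^N\langle g,m\rangle A_{\delta_N}1\ge c^Nz^{2\epsilon}A_{\delta_N}1 .$$
Finally, \eqref{e:J1} gives $P_\tau1\le P_{\delta_N}1\le(1+\Lambda)A_{\delta_N}1$. \hfill$\Box$

\smallskip
\noindent\textbf{Proof of Theorem \ref{t:nec}:} Let $z$ be large and $t=\frac\epsilon2(T(z)\wedge1)$. By Lemma \ref{l:T}, $\|P^z_t1\|>z^{-\epsilon}$. If $t\ge2\tau$, Lemma \ref{l:harnack} gives $V_{t-\tau}z\ge z^\epsilon P_\tau1\ge V_\tau(z^\epsilon)$. Applying $V_{s-\tau}$, we get
\begin{equation}\label{e:delay}
V_{s+\Delta(z)}z\ge V_s(z^\epsilon)\quad\mbox{for all }s\ge\tau,
\end{equation}
where
$$\Delta(z)=\Big(\frac\epsilon2(T(z)\wedge1)-\frac{2M}{\log z}\Big)^+ .$$
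If $t<2\tau$, then $\Delta(z)=0$ and \eqref{e:delay} is trivial.

Suppose \eqref{e:grey} fails. Since $\sum_k1/\log z_k<\infty$, we have $\sum_k\Delta(z_k)=\infty$. The series therefore diverges along some residue class modulo $n$. Fix $s>0$ and a large $k$ in this class. Since $z_{j+n}^\epsilon=z_j$, iterating \eqref{e:delay} gives
$$V_{s+\Delta(z_{k+n})+\dots+\Delta(z_{k+in})}\,z_{k+in}\ge V_sz_k,\qquad i\ge1 .$$
Hence $v_t\ge V_sz_k$ for every $t>0$. Letting $k\to\infty$, we get $v_t\ge v_s$ for all $s,t>0$. For $z\ge1$ we have $v_s(x)\ge ze^{-Kzs}P_s1(x)$, which tends to $z$ as $s\to0$. Thus $v_t\equiv\infty$. The remaining assertions follow from Theorem \ref{t:suff}. \hfill$\Box$

\subsection{Super-Brownian motion in $\R^d$}

From now on $\xi$ is Brownian motion. If $\theta>0$ is a constant, then \eqref{e:V} shows that $u_t(x)=V_t\theta(x)$ is jointly continuous, and that
$$u_{t-r}(\xi_r)-\int_0^r\Psi(\xi_q,u_{t-q}(\xi_q))\,dq,\qquad 0\le r\le t,$$
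is a martingale.

The difficulty in Theorem \ref{t:chain} is to join consecutive steps of a chain. They share only one point, and no useful Harnack inequality holds uniformly in the potential. We use the following substitute. Its proof is a discrete version of the monotonicity formulas of Alt, Caffarelli and Friedman \cite{ACF} and Caffarelli \cite{Caf}.

\begin{lemma}\label{l:join}
Let $h>0$, $0<\eta\le1$ and $0\le f_1,f_2\le1$. If $P^z_hf_i(x)\ge\eta$ for $i=1,2$, then for some $s\in[0,h]$,
$$\int_{\R^d}P^z_sf_1(y)\,P^z_sf_2(y)\,dy\ge h^{d/2}(\eta/2)^{3d+2}.$$
\end{lemma}
\textbf{Proof:} For $0<r\le h$ put
$$g_i(r)=P^z_{h-r}f_i(\xi_r),\qquad D=g_1-g_2,\qquad n_\pm(r)=\Pi_x[D^\pm(r)^2].$$
Since $(P^z_tf)^\pm\le P_tf^\pm$, we have $D^\pm(r/2)\le\Pi_x[D^\pm(r)\,|\,\xi_{r/2}]$.

Let $Y$ be a bounded function of $\xi_r$. Condition $Y-\Pi_xY$ on each of the two increments $\xi_{r/2}-x$ and $\xi_r-\xi_{r/2}$. These two projections are orthogonal and have the same norm, so each carries at most half of the variance of $Y$. By the Cauchy--Schwarz inequality,
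$$\Pi_x\big[\Pi_x(Y|\xi_{r/2})^2\big]\le\tfrac12\Pi_xY^2+\tfrac12(\Pi_xY)^2\le\frac{1+\Pi_x(Y\ne0)}2\,\Pi_xY^2 .$$
Apply this to $Y=D^+(r)$ and $Y=D^-(r)$, which are never both nonzero. We get $(n_+n_-)(r/2)\le(3/4)^2(n_+n_-)(r)$, and therefore
$$(n_+\wedge n_-)(2^{-j}h)\le(3/4)^j\le2^{-j/3}.$$

Take the least $j$ with $2^{-j}\le(\eta/2)^6$, and let $r=2^{-j}h$. Then one of $\Pi_xD^\pm(r)$ is at most $\eta/2$. Now $g_1\wedge g_2=g_1-D^+=g_2-D^-$ and $\Pi_xg_i(r)\ge\eta$. Hence $\Pi_x(g_1\wedge g_2)(r)\ge\eta/2$ and $\Pi_x[g_1(r)g_2(r)]\ge\eta^2/4$. The density of $\xi_r$ is at most $(2\pi r)^{-d/2}$, and $2r\ge h(\eta/2)^6$. So $s=h-r$ works. \hfill$\Box$

\smallskip
\noindent\textbf{Proof of Theorem \ref{t:chain}:} We may take $\alpha=0$.

{\bf Step 1} (upper bound). Let $A=2d+2$ and $t>\Gamma(A)$. Fix $k$ such that $\Gamma_k(A)<t$ and $z_k$ is large in terms of $d,K,t$. Let $N\ge k$ and $u_s=V_s(2z_{N+1})$. It suffices to show that $u_t<2z_k$ everywhere. Suppose instead that $u_t(x_k)\ge2z_k$, and put $s_k=t$.

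Assume that $k\le j\le N$, $s_j\le t$ and $u_{s_j}(x_j)\ge2z_j$. Write $(s,x,z)$ for $(s_j,x_j,z_j)$, and put
$$\sigma=s\wedge\inf\{r\le s:u_{s-r}(\xi_r)>2z^2\}.$$
Since $u_0\ge2z^2$, we have $u_{s-\sigma}(\xi_\sigma)\ge2z^2$. By continuity, equality holds unless $u_s(x)>2z^2$, in which case $\sigma=0$. In both cases $\Pi_xe_z(\sigma)\ge1/(2z)$, in the first by \eqref{e:up}. Also,
$$\Pi_x(|\xi_\sigma-x|>z)\le d\,t/z^2\le1/(4z).$$

Cover $[0,t]\times\bar B(x,z)$ by at most $z^{2d+1}$ cells, each the product of an interval of length $1/z$ and a set of diameter $z^{-1/2}$. For one cell $S$,
$$\Pi_x[e_z(\sigma);(\sigma,\xi_\sigma)\in S]\ge\tfrac14z^{-A}.$$
Choose a value $(r,x_{j+1})\in S$ taken by $(\sigma,\xi_\sigma)$, and put $s_{j+1}=s-r$ and $t_j=r+2/z$. Then $u_{s_{j+1}}(x_{j+1})\ge2z_{j+1}$. On $\{(\sigma,\xi_\sigma)\in S\}$ we have $t_j-\sigma\in[1/z,3/z]$, so
$$p^z_{t_j-\sigma}(\xi_\sigma,x_{j+1})\ge e^{-3K-1/2}(z/6\pi)^{d/2}\ge4 .$$
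The strong Markov property gives $p^z_{t_j}(x_j,x_{j+1})\ge z^{-A}$.

For $j=N$ we have $u\le2z^2$, so $\sigma=s$ and $s_{N+1}=0$. We have thus built an $A$-chain starting at level $k$ with duration greater than $t$, a contradiction.

{\bf Step 2} (lower bound). Let $a=1/(50d^2)$ and $\delta_j=z_j^{-a}$. Take an $a$-chain starting at a level $k\ge1$ with $\delta_k\le1/4$, and put
$$F_j=\{w:p^{z_j}_{t_j/2}(w,x_{j+1})\ge\delta_j/2\}.$$
By the Chapman--Kolmogorov equation, $\delta_j\le\delta_j/2+(\pi t_j)^{-d/2}P^{z_j}_{t_j/2}\1_{F_j}(x_j)$. As $t_j\ge\delta_j$,
\begin{equation}\label{e:F}
P^{z_j}_{t_j/2}\1_{F_j}(x_j)\ge\tfrac12\delta_j^{1+d/2}.
\end{equation}
In particular $F_j\neq\emptyset$.

Let $k\le j<N$ and $w\in F_j$. Write $z=z_j$, $\delta=\delta_j$ and $h=\delta^2/4$, so that $h\le(t_j\wedge t_{j+1})/4$. The functions
$$f_1=P^z_{t_{j+1}/2-h}\1_{F_{j+1}},\qquad f_2=\delta^{d/2}p^z_{t_j/2-h}(w,\cdot)$$
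take values in $[0,1]$. Both satisfy $P^z_hf_i(x_{j+1})\ge\frac12\delta^{d+2}$. For $f_1$ this follows from \eqref{e:F} at $j+1$, since $P^{z_j}_t\ge P^{z_{j+1}}_t$. For $f_2$ it follows from the definition of $F_j$. By symmetry,
$$\int P^z_sf_1\,P^z_sf_2\,dy=\delta^{d/2}P^z_{t'}\1_{F_{j+1}}(w),$$
where $t'=(t_j+t_{j+1})/2-2h+2s\ge(t_j+t_{j+1})/4$. So Lemma \ref{l:join} provides such a $t'$ with
\begin{equation}\label{e:link}
P^z_{t'}\1_{F_{j+1}}(w)\ge\delta^{2d+(d+3)(3d+2)}\ge\delta^{22d^2}\ge z^{-1/2}.
\end{equation}

Now let $u_s=V_sz_N$. Suppose that $u_s\ge z_j$ on $F_{j+1}$. By \eqref{e:low}, \eqref{e:link} and monotonicity in time, $u_{s+(t_j+t_{j+1})/4}\ge z_{j-1}$ on $F_j$. Starting from $s=0$ and $j=N-1$, we obtain
$$\|v_t\|\ge z_{k-1}\qquad\mbox{for }t\le\tfrac14\sum_{j=k}^Nt_j .$$
If $N=k$, this follows directly from \eqref{e:low} and \eqref{e:F}. Letting $k\to\infty$ along a suitable subsequence shows that $\|v_t\|=\infty$ for $t<\Gamma(a)/4$. The last assertion follows as in the proof of Theorem \ref{t:suff}. \hfill$\Box$

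\subsection{Super-Brownian motion on the line}

\textbf{Proof of Theorem \ref{t:line}:} Note that $\rho=\phi_1\le K$. Put $F(x)=\int_0^x\rho$, $I_k(x)=I(x,1/z_k)$ and $\ell_k(x)=\ell(x,1/z_k)$. Condition \eqref{e:dini} is equivalent to the local boundedness of
$$S(x)=\sum_{k\ge0}2^k\ell_k(x)^2 .$$
Let $u_t=V_t\theta$ with $\theta$ constant. No constant below depends on $\theta$.

{\bf Step 1} (a barrier). Let $U$ be the maximal $C^1$ solution of $U''=2\rho U^{1+\beta}$ with $U(x)=y>0$ and $U'(x)=0$. For $w>x$,
$$U(w)=y+2\int_x^w(w-q)U(q)^{1+\beta}dF(q),\qquad w-q\ge\frac{F(w)-F(q)}K,$$
and similarly for $w<x$. By Picard iteration, $U(w)\ge\widetilde U(|F(w)-F(x)|)$, where $\widetilde U''=(2/K)\widetilde U^{1+\beta}$, $\widetilde U(0)=y$ and $\widetilde U'(0)=0$. By scaling, $\widetilde U$ explodes at a constant multiple of $y^{-\beta/2}$. So for $y=C_1s^{-2/\beta}$, with a suitable $C_1$, the function $U$ explodes at both ends of a subinterval of $I(x,s)$.

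By the It\^o--Tanaka formula, $(u_{t_0+t-r}(\xi_r)-U(\xi_r))^+$ is a bounded submartingale until $\xi$ leaves this subinterval, and it vanishes near the exit time. Brownian motion stays in an interval of length $\ell$ up to time $t$ with probability at most $2e^{-t/\ell^2}$. Hence, for all $s>0$,
\begin{equation}\label{e:barrier}
u_{t_0+t}(x)\le C_1s^{-2/\beta}+2e^{-t/\ell(x,s)^2}\sup_{I(x,s)}u_{t_0}.
\end{equation}

{\bf Step 2} (extinction). Put $y_k=2C_1z_k^{2/\beta}$ and $\sigma_k(x)=\inf\{t:u_t(x)\le y_k\}$. By \eqref{e:barrier} with $s=1/z_k$,
$$\sigma_k(x)\le\sup_{I_k(x)}\sigma_{k+1}+C_22^k\ell_k(x)^2 .$$
For large $N$ we have $\sigma_{N+1}\equiv0$. So $\sigma_2(x)$ is at most the supremum of $C_2\sum_{k=2}^N2^k\ell_k(x_k)^2$ over sequences with $x_2=x$ and $x_{k+1}\in I_k(x_k)$. For such a sequence $|F(x_k)-F(x_N)|\le2/z_k$. Thus
$$I_k(x_k)\subset I(x_N,3/z_k)\subset I_{k-1}(x_N),$$
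and $\sigma_2(x)\le2C_2\sup_{I(x,1)}S$.

Suppose $S$ is locally bounded. Then on each compact set $v_t\le y_2$ for large $t$. By \eqref{e:barrier} again, $\lim_{t\to\infty}v_t(x)\le C_1s^{-2/\beta}$ for every $s$. Hence $\langle v_t,\mu\rangle\to0$ for compactly supported $\mu$.

{\bf Step 3} (spreading). Suppose that $u_t(x')\ge y\ge1$. By \eqref{e:low}, $e_y(r)(u_{t-r}\wedge y)(\xi_r)$ is a supermartingale. Stop it at $t\wedge\tau$, where $\tau$ is the hitting time of $x'$. At this time $u\ge y$, because $u$ is nonincreasing in time and $\theta\ge y$. Therefore
\begin{equation}\label{e:spread}
u_t(w)\ge y\,g(w),\qquad g(w):=\Pi_w\exp\Big\{-y\int_0^\tau\rho(\xi_r)dr\Big\}\ge e^{-\sqrt{2Ky}\,|w-x'|}.
\end{equation}
On $(x',\infty)$ we have $g''=2y\rho g$ and, by the strong Markov property, $0\le-g'\le\sqrt{2Ky}\,g$. The other side is symmetric.

Fix a compact set $\mathcal K$, and put $L=\sup_{\mathcal K}\ell(\cdot,1)$. Let $x\in\mathcal K$, $I=I_k(x)$ and $\ell=\ell_k(x)$, where $4L/z_{k-1}\le1/2$. Suppose $y\le z_{k-1}$ and $x',w\in I$. Since $\int_I\rho=2/z_k$, between $x'$ and $w$ we have $|g'|\le\sqrt{2Ky}\,g(w)+4y/z_k$. Integrating,
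$$1-g(w)\le L\sqrt{2Ky}\,g(w)+\tfrac12 .$$
So there is $y_0=y_0(K,L)$ such that, for $y_0\le y\le z_{k-1}$,
\begin{equation}\label{e:h1}
u_t\ge y\mbox{ at some point of }I\quad\Longrightarrow\quad u_t\ge y^{1/4}\mbox{ on }I .
\end{equation}

{\bf Step 4} (survival). For the same $y$, testing with a sine function shows that the first Dirichlet eigenvalue of $-\frac12\frac{d^2}{dx^2}+\phi_y$ on $I$ is at most
$$\frac{\pi^2}{2\ell^2}+\frac{4y}{\ell z_k}<\frac6{\ell^2}.$$
The supremum norm of the killed semigroup dominates its $L^2$ norm. So by \eqref{e:low}, if $u_t\ge y$ on $I$, then $u_{t+s}\ge y^{1/2}$ at some point of $I$, where $s=\ell^2(\log y)/12$.

Apply \eqref{e:h1} with $y=z_{k-1}$, then this observation with $y=z_{k-3}$, and then \eqref{e:h1} with $y=z_{k-4}$. We find $c>0$ and $k_0$ such that, for $k\ge k_0$ and $x\in\mathcal K$,
$$u_t(x)\ge z_{k-1}\quad\Longrightarrow\quad u_{t+c2^k\ell_k(x)^2}(x)\ge z_{k-6}.$$
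Iterate this along a residue class modulo $5$. It follows that $u_t(x)\ge1$ for large $\theta$ whenever $t<\frac c5\sum_{k\ge k_0}2^k\ell_k(x)^2$.

If $S$ is unbounded on $\mathcal K$, then every $t$ satisfies this inequality for some $x\in\mathcal K$. By \eqref{e:spread},
$$v_t(w)\ge\inf_{x\in\mathcal K}e^{-\sqrt{2K}|w-x|}\qquad\mbox{for all }t .$$
Hence $\P_\mu(H<\infty)<1$ for $\mu\ne0$. \hfill$\Box$

\subsection{The behavior of $X_t$ near extinction}

\textbf{Proof of Theorem \ref{t:point}:} By Theorem \ref{t:suff}, {\bf(H1)} holds and $H<\infty$ a.s. Since $v_{s+t}=V_tv_s$, the function $v_t(x)$ is continuous in $t>0$. Thus the law of $H$ has no atoms under $\P_\nu$, for any $\nu\ne0$. Fix $\delta>0$.

{\bf Step 1} (an exit estimate). We use Iscoe's occupation time method \cite{Is}. Let $B=\bar B(x,\delta)$ and $\theta>0$. By \cite[Section 5.3]{Li},
$$\P_\nu\exp\Big\{-\theta\int_0^tX_s(B^c)ds\Big\}=e^{-\langle w_t,\nu\rangle},\qquad w_t=\int_0^tP_{t-s}\big[\theta\1_{B^c}-\Psi(\cdot,w_s)\big]ds .$$
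Here $w_t\le\theta t$, and $w_t$ is nondecreasing in $t$. Let $\tau_r=\inf\{s:|\xi_s-\xi_0|=r\}$. If $\bar B(y,r)\subset B$, the proof of \eqref{e:up} gives
\begin{equation}\label{e:exit}
w_t(y)\le z+\Pi_y[e_z(\tau_r)w_{t-\tau_r}(\xi_{\tau_r});\tau_r<t],\qquad z\ge0 .
\end{equation}

Put $r_j=(12d\,T(z_j)\log z_j)^{1/2}$. For large $j$, Lemma \ref{l:T} and the Gaussian tail bound give
$$\Pi_ye_{z_j}(\tau_{r_j})\le\|P^{z_j}_{3T(z_j)}1\|+\Pi_y(\tau_{r_j}\le3T(z_j))\le(1+2d)z_j^{-2}\le\frac1{2z_j}.$$
Let $W(R)=\sup_{|y-x|\le R}w_1(y)$. By \eqref{e:exit}, if $R+r_j\le\delta$ and $W(R+r_j)\le2z_{j+1}$, then $W(R)\le2z_j$. By \eqref{e:sheu}, we can fix a large $k$ with $\sum_{j\ge k}r_j<\delta/2$. Downward induction from a level above $\theta$ gives $W(\delta/2)\le2z_k$, for all $x$ and $\theta$.

Now \eqref{e:exit} with $z=0$ shows that, for $t\le1$ and $|y-x|\le\delta/4$,
$$w_t(y)\le\omega(t):=2z_k\Pi_0(\tau_{\delta/4}\le t).$$
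Note that $\omega(t)=o(t)$ as $t\to0$. Let $\theta\to\infty$, and use the right continuity of $X$ and the openness of $B^c$. If $\nu$ is carried by $\bar B(x,\delta/4)$, we obtain
\begin{equation}\label{e:stay}
\P_\nu(X_s(B^c)>0\mbox{ for some }s<t)\le\|\nu\|\omega(t),\qquad t\le1 .
\end{equation}

{\bf Step 2} (the last family). Let $G$ be the event that, for some $t<H$, one closed ball of radius $\delta$ carries $X_s$ for all $s\in[t,H)$. We claim that, for all $\nu$ and $\epsilon\le1$,
\begin{equation}\label{e:last}
\P_\nu(0<H\le\epsilon,\,G^c)\le\|\nu\|\omega(\epsilon).
\end{equation}
Assume $\nu\neq0$, and write $\nu=\nu_0+\nu_1+\dots+\nu_n$. Here $\nu_0$ is the part of $\nu$ outside a large cube, and each other $\nu_i$ is carried by a ball of radius $\delta/4$. Then $X$ has the law of a sum of independent superprocesses $X^i$ started from $\nu_i$. Almost surely exactly one of them dies last.

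The probability that this one is $X^0$ is at most $\|\nu_0\|\,\|v_s\|+\P_\nu(H\le s)$ for any $s>0$. This can be made arbitrarily small by choosing first $s$ and then the cube. If $H\le\epsilon$, the last one is not $X^0$, and each $X^i$ with $i\ge1$ stays in its ball of radius $\delta$ before time $\epsilon$, then $G$ occurs. So \eqref{e:last} follows from \eqref{e:stay}.

By the Markov property at the multiples of $\epsilon$, and since $\P_\mu\|X_t\|\le\|\mu\|$,
$$\P_\mu(H\le t,\,G^c)\le(t/\epsilon+1)\|\mu\|\omega(\epsilon)\to0\qquad\mbox{as }\epsilon\to0 .$$
Thus $G$ holds a.s., for each $\delta$. The closures of $\bigcup_{t\le s<H}{\rm supp}\,X_s$ are nonempty and decreasing in $t$, and their diameters tend to $0$ as $t\uparrow H$. They therefore shrink to a point $Z$. \hfill$\Box$

\smallskip

The next proof exploits the infinite speed of propagation that occurs when Sheu's condition fails; see \cite{NV} for the homogeneous equation.

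\smallskip
\noindent\textbf{Proof of Theorem \ref{t:nopoint}:} Since $\hP\ge\rho_*\psi$, {\bf(H1)} holds. Put $\varphi(z)=\psi(z)/z$, and define $\bar v(t)$ by $\int_{\bar v(t)}^\infty dz/\psi(z)=t$. Then
\begin{equation}\label{e:vbar}
\log\bar v(t)\sim((p-1)t)^{-1/(p-1)},\qquad t\to0 .
\end{equation}
Fix $\rho_*<c_0<c_1<c_2$ and a closed ball $\mathcal K$.

{\bf Step 1}. We show that, for small $t$,
\begin{equation}\label{e:vlow}
v_t\ge\bar v(c_1t)\qquad\mbox{on }\mathcal K .
\end{equation}
Choose an open ball $B$ on which $\rho\le c_0$, and let $\tau_B$ be its exit time. For $\eta>0$ put $g(t)=\bar v(c_0(t+\eta))$ and $u_t=V_t(g(0))$. The semimartingale $Y_r=u_{t-r}(\xi_r)/g(t-r)$ has drift
$$Y_r\big[\rho(\xi_r)\varphi(u_{t-r}(\xi_r))-c_0\varphi(g(t-r))\big],$$
which is nonpositive when $Y_r\le1$ and $\xi_r\in B$. So $Y\wedge1$ stopped at $\tau_B$ is a supermartingale. Since $Y_t=1$, letting $\eta\to0$ gives $v_t(y)\ge\bar v(c_0t)\Pi_y(\tau_B>t)$.

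Hence, for small $t$, we have $v_t\ge z:=\bar v(c_0t)/2$ on the concentric ball $B'$ of half the radius. By \eqref{e:low},
$$v_{(1+\epsilon)t}(x)\ge z\,e^{-\epsilon t\|\rho\|\varphi(z)}\,\Pi_x(\xi_{\epsilon t}\in B').$$
By \eqref{e:vbar}, $t\varphi(z)=O(\log z)$. Uniformly on $\mathcal K$, $-\log\Pi_x(\xi_{\epsilon t}\in B')=O(1/t)$, and this is $o(\log z)$ because $p<2$. Thus
$$\log v_{(1+\epsilon)t}\ge(1-C\epsilon-o(1))\log\bar v(c_0t)\qquad\mbox{on }\mathcal K,$$
with $C$ independent of $\epsilon$. Taking $\epsilon$ small and using \eqref{e:vbar}, we get \eqref{e:vlow}.

{\bf Step 2}. Let $S=\inf\{s:\langle\rho,X_s\rangle<c_2\|X_s\|\}$. For $h>0$ and $s<h$ put $g(s)=\bar v(c_2(h-s))$, so that $g'=c_2\psi(g)$. By the martingale problem for $X$ \cite[Chapter 7]{Li},
$$e^{-g(s)\|X_s\|}-\int_0^se^{-g(r)\|X_r\|}\psi(g(r))\big(\langle\rho,X_r\rangle-c_2\|X_r\|\big)dr$$
is a local martingale on $[0,h)$. So $e^{-g(s)\|X_s\|}$ stopped at $S$ is a bounded submartingale. Letting $s\uparrow h$ and using $X_{h-}=X_h$ a.s., we get
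$$e^{-g(0)\|\nu\|}\le\P_\nu(S<\infty)+\P_\nu(H\le h).$$
For small $h$, \eqref{e:vlow} then gives
$$\P_\nu(S=\infty)\le\|\nu\|\bar v(c_2h)+\exp\{-\nu(\mathcal K)\bar v(c_1h)\}.$$
Choose $h$ with $\|\nu\|\bar v((c_1+c_2)h/2)=1$. By \eqref{e:vbar}, $\P_\nu(S=\infty)\to0$ as $\|\nu\|\to0$, uniformly over $\nu\neq0$ with $\nu(\mathcal K)\ge\|\nu\|/2$.

{\bf Step 3}. Let
$$\sigma_n=\inf\{t:0<\|X_t\|<1/n,\ X_t(\mathcal K)>\|X_t\|/2\},$$
and let $\Omega_n$ be the event that $\sigma_n<\infty$ and $\langle\rho,X_t\rangle\ge c_2\|X_t\|$ for all $t\ge\sigma_n$. Since $X$ is right continuous and $\mathcal K$ is closed, Step 2 applies to $\nu=X_{\sigma_n}$. By the strong Markov property, $\P_\mu(\Omega_n)\to0$.

The total mass is a nonnegative martingale without negative jumps. It is therefore bounded away from $0$ on $[0,t]$ for each $t<H$, and it tends to $0$ as $t\uparrow H$. Suppose that $X_t/\|X_t\|$ tends to a measure $\pi$ that gives mass more than $1/2$ to the interior of $\mathcal K$ and satisfies $\langle\rho,\pi\rangle>c_2$. Then $\sigma_n<H$ and $\sigma_n\to H$, so $\Omega_n$ occurs for all large $n$. By Fatou's lemma this has probability zero. Letting $\mathcal K\uparrow\R^d$ and $c_2\downarrow\rho_*$ along sequences, we conclude that any limit $\pi$ satisfies $\langle\rho,\pi\rangle=\rho_*$. \hfill$\Box$

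\section{Examples}\label{s:ex}

\begin{exam}\label{x:motions}\rm
Assumption {\bf(A1)} holds in each of the following cases.

(a) $\xi$ is an irreducible chain on a finite set, with generator matrix $q$. Take $Q_t=e^{-ct}I$ and $J=q+cI$ with $c>\max_i|q_{ii}|$. Some power of $J$ has positive entries.

(b) $\xi$ is a L\'evy process on a torus, its density is at most $Ct^{-\kappa}$ for $t\le1$, and its L\'evy measure is not singular. Let $J$ be convolution with a nonzero finite absolutely continuous part of the L\'evy measure. Let $Q_t$ correspond to $\xi$ killed at the first of these jumps. All the operators commute, and some power of $J$ dominates a multiple of Lebesgue measure.

(c) $\xi$ is an isotropic stable process of index less than $2$, killed on leaving a bounded open set $D$. Take $N=1$ and $J(x,dy)=c\1_D(y)dy$ with $c$ small, and define $Q_t$ as in (b).

The heat kernel condition in {\bf(A2)} holds for Brownian motion on a torus, with $h=1$. By the estimates in \cite{Zh,So}, it also holds for Brownian motion killed on leaving a bounded $C^{1,1}$ domain, with $h$ the distance to the boundary and $m=h\,dx$.
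\end{exam}

\begin{exam}\label{x:level}\rm
Let $\xi$ be an isotropic stable process in $\R^d$ of index $\gamma\in(0,2]$, and let $\Psi(x,z)=\rho(x)z^{1+\beta}$. Write $a(s)$ for the Lebesgue measure of $\{\rho<s\}$. Then {\bf(H1)} holds if
\begin{equation}\label{e:level}
\int_{0+}a(s)^{\gamma/d}\,\frac{ds}s<\infty .
\end{equation}
To see this, put $s=z^{-\beta/2}$, $A=\{\rho<s\}$ and $t=C_0a(s)^{\gamma/d}+s$. Choose $C_0$ so that $P_r\1_A\le1/4$ for $r\ge t/2$. With probability at least $1/2$, the motion spends time at least $t/4$ outside $A$ before time $t$. There $\phi_z\ge1/s$, so $\|P^z_t1\|\le(1+e^{-1/4})/2$. Hence $T(z)\le Ct\log z$, and \eqref{e:level} implies \eqref{e:grey}. For planar Brownian motion, \eqref{e:level} says that $\int\log^+(s_0/\rho)\,dx<\infty$ for some $s_0>0$. For Brownian motion in $\R^d$, the same bound shows that Theorem \ref{t:point} applies if $\int_{0+}a(s)^{1/d}ds/s<\infty$.

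Now let $\gamma<2$, and let $\rho$ be radial and nondecreasing. If \eqref{e:level} fails, then $X$ never dies. Indeed, kill $\xi$ outside a ball centered at the origin, which can only decrease $v$. Since $\phi_z\le1$ on $\{\rho<z^{-\beta}\}$, scaling gives $\lambda(z)\le C(1+a(z^{-\beta})^{-\gamma/d})$. By Theorem \ref{t:nec} and Corollary \ref{c:spec}, $v=\infty$ on every such ball. For instance, if $\rho(x)=\exp(-|x|^{-\theta})$, then $X$ dies in finite time a.s.\ when $\theta<\gamma$, and never dies when $\theta\ge\gamma$.
\end{exam}

\begin{exam}\label{x:walls}\rm
Let $r_k=(k2^k)^{-1/2}$, and choose $k_0$ with $\sum_{k\ge k_0}r_k<1/4$. Place intervals $B_k$, $k\ge k_0$, from left to right in $[0,1/2]$, so that $B_k$ has length $r_k$ and is followed by a gap of length $r_k$. Let $\rho$ have period $1$, with $\rho=1/z_k$ on $B_k$ and $\rho=1$ on the rest of $[0,1)$. Take $\Psi(x,z)=\rho(x)z^2$ and Brownian motion on the circle $\R/\mathbb Z$. A test function supported in $B_k$ gives $\lambda(z_k)\le Cr_k^{-2}$. By \eqref{e:spec}, $T(z_k)\ge c/k$, so \eqref{e:grey} fails.

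Nevertheless $H<\infty$ a.s. To prove this, lift to the line and fix $x$. For $k\ge2$, the interval $I_k(x)$ meets the $B_j$ of at most one period. If it meets none, then $\ell_k(x)=2/z_k$. If it meets two or more, the first being $B_j$, then it contains the gap after $B_j$. In this case $r_j\le2/z_k$ and $\ell_k(x)\le C/z_k$. If it meets exactly one, say $B_j$, then
$$\ell_k(x)\le2/z_k+r_j\wedge(2z_j/z_k).$$
The index $j$ is the same for all $k$ in this last case, because the $I_k(x)$ are nested. Since $\sum_{k\le j}2^kr_j^2\le2$, the sum $\sum_k2^k\ell_k(x)^2$ is bounded in $x$, and Theorem \ref{t:line} applies.

Thus the growth restriction in {\bf(A2)} cannot be dropped. Now let the motion also jump to a uniform point of the circle at an arbitrarily small positive rate. The bound on $\lambda(z_k)$ persists, and {\bf(A1)} holds. By Theorem \ref{t:nec}, the resulting superprocess never dies.
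\end{exam}

\begin{thebibliography}{99}
\bibitem{ACF} H. W. Alt, L. A. Caffarelli and A. Friedman, Variational problems with two phases and their free boundaries. \emph{Trans. Amer. Math. Soc.} 282 (1984), 431--461.
\bibitem{BHV} Y. Belaud, B. Helffer and L. V\'eron, Long-time vanishing properties of solutions of some semilinear parabolic equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 43--68.
\bibitem{Caf} L. A. Caffarelli, A monotonicity formula for heat functions in disjoint domains. In \emph{Boundary Value Problems for Partial Differential Equations and Applications}, Masson, 1993, 53--60.
\bibitem{CM} L. Chaumont and M. Marolleau, Extinction times of multitype continuous-state branching processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 59 (2023); arXiv:2109.02912.
\bibitem{CZ} K. L. Chung and Z. Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}. Springer, 1995.
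\bibitem{DFM} D. A. Dawson, K. Fleischmann and C. Mueller, Finite time extinction of superprocesses with catalysts. \emph{Ann. Probab.} 28 (2000), 603--642.
\bibitem{DH} J.-F. Delmas and O. H\'enard, A Williams decomposition for spatially dependent superprocesses. \emph{Electron. J. Probab.} 18 (2013); arXiv:1106.3710.
\bibitem{EP} J. Engl\"ander and R. G. Pinsky, On the construction and support properties of measure-valued diffusions on $D\subseteq\R^d$ with spatially dependent branching. \emph{Ann. Probab.} 27 (1999), 684--730.
\bibitem{Grey} D. R. Grey, Asymptotic behaviour of continuous time, continuous state-space branching processes. \emph{J. Appl. Probab.} 11 (1974), 669--677.
\bibitem{Is} I. Iscoe, On the supports of measure-valued critical branching Brownian motion. \emph{Ann. Probab.} 16 (1988), 200--221.
\bibitem{KV} V. A. Kondratiev and L. V\'eron, Asymptotic behaviour of solutions of some nonlinear parabolic or elliptic equations. \emph{Asymptotic Anal.} 14 (1997), 117--156.
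\bibitem{Li} Z. Li, \emph{Measure-Valued Branching Markov Processes}. Springer, 2011.
\bibitem{NV} T. Nguyen Phuoc and L. V\'eron, Local and global properties of solutions of heat equation with superlinear absorption. arXiv:1002.4737.
\bibitem{RSZ} Y.-X. Ren, R. Song and R. Zhang, Williams decomposition for superprocesses. arXiv:1609.03265.
\bibitem{Sheu} Y.-C. Sheu, Lifetime and compactness of range for super-Brownian motion with a general branching mechanism. \emph{Stochastic Process. Appl.} 70 (1997), 129--141.
\bibitem{SV} A. Shishkov and L. V\'eron, The balance between diffusion and absorption in semilinear parabolic equations. arXiv:0805.3789.
\bibitem{So} R. Song, Sharp bounds on the density, Green function and jumping function of subordinate killed BM. \emph{Probab. Theory Related Fields} 128 (2004), 606--628.
\bibitem{Tribe} R. Tribe, The behavior of superprocesses near extinction. \emph{Ann. Probab.} 20 (1992), 286--311.
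\bibitem{Zh} Q. S. Zhang, The boundary behavior of heat kernels of Dirichlet Laplacians. \emph{J. Differential Equations} 182 (2002), 416--430.
\bibitem{ZZ} W. Zhang and X. Zhou, Propagation of support for super-Brownian motion with general branching mechanism. arXiv:2606.03122.
\end{thebibliography}

\end{document}
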